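# The sharp long-time error of the forward–backward representation of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almada Monter and Budhiraja represent the KPZ equation on the line, with noise mollified in space at scale $1/k$, by a forward–backward SDE. They prove convergence in law on bounded time intervals. We show that the error at time $t\ge1$ is at most $C(\sqrt{t/k}+t/k)$ in every $L^p$, with $C$ independent of $t$, $k$, the position and the initial datum. For their class of data and for the narrow wedge, we prove a matching lower bound for large $t,k$ and find the exact constants in both regimes. Thus the representation converges at times $t_k$ if and only if $t_k=o(k)$. We deduce the second term in the high-temperature expansion of the free energy of the Brownian polymer on the line.

## 1. Introduction

### 1.1 Setting and earlier results

Let $\zeta\in C_c^\infty(\mathbb R)$ be an even probability density, and put $\zeta^k=k\zeta(k\,\cdot)$ for $k\ge1$. Let $B$ be a cylindrical Brownian motion, $\xi=-\dot B$, and let $g_t$ be the heat kernel. Let $u,u^k$ be the Itô (Wiener chaos) solutions of
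$$\partial_tu=\tfrac12\partial_x^2u+u\,\xi,\qquad \partial_tu^k=\tfrac12\partial_x^2u^k+u^k\,(\zeta^k*\xi),$$
started from the same positive measure $\mu$. Then $h=-\log u$ is the Cole–Hopf solution of the KPZ equation, and $h^k=-\log u^k$ solves the mollified, renormalised equation [BC, BG].

Let $W$ be an independent Brownian motion. Put $X_t=x+W(S)-W(t)$ and $\Xi_t=\int_0^t\!\int\zeta^k(X_r-x')B(dr,dx')$. Almada Monter and Budhiraja [AB] study
$$y(t)=h_0(X_0)-\frac12\int_0^t\big(z(r)^2-k\|\zeta\|_2^2\big)dr+\Xi_t-\int_0^tz(r)\downarrow dW(r),\quad t\le S,\tag{1}$$
where the last integral is a backward Itô integral. They assume that $Ee^{p|h_0(x)|}$ grows at most exponentially in $x$, for every $p$. They construct a solution and identify it as
$$y^k_S(t,x)=h^k(t,X_t),\qquad\mu=e^{-h_0}dx.\tag{2}$$
Their convergence theorem [AB, Theorem 3] says that $y^k_S$ is tight and that $y^k_S(S,x)$ converges in law to $h(S,x)$ in $C([0,T];C(\mathbb R))$, for fixed $T$. It gives no rate.

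The best rate I know of is due to Gerencsér, Hsu and Steele [GHS]. They work on the torus, with fixed $T$, Hölder initial data and a space-time mollifier at scale $\varepsilon$. They prove that $\varepsilon^{-1/2}(h_\varepsilon-h)$ is bounded in probability in the distribution space $C^{-\kappa}$, and they identify its nonzero limit in law. Intrinsic BSDE representations of singular Hamilton–Jacobi–Bellman equations on a fixed time interval are developed in [BPSV].

These results do not address growing times. Direct estimates through moments of $u$ lose a factor $e^{Ct}$, so they reach only times of order $\log k$.

### 1.2 Results

We use the case $p=1$ of the hypothesis of [AB]:

**(H)** $\mu=e^{-h_0}dx$, where $h_0$ is continuous, independent of $(B,W)$, and $Ee^{|h_0(x)|}\le A_0e^{A_0|x|}$.

**Theorem 1.** Let $1\le p<\infty$.

**(a)** There is $C=C(p,\zeta)$ such that
$$\|h^k(t,x)-h(t,x)\|_p\le C\Big(\sqrt{\frac{1+t}k}+\frac tk\Big)$$
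for all $k\ge1$, $t>0$, $x\in\mathbb R$, and every positive measure $\mu$ with $0<(g_t*\mu)(x)<\infty$. The measure may be random if it is independent of $\xi$.

**(b)** Under (H), for each $\epsilon>0$ there is $C$ such that, for all $k,T,M\ge1$,
$$\Big\|\sup_{t\le T,\ |x|\le M}|h^k-h|\Big\|_p\le C(kTM)^\epsilon\Big(\sqrt{\frac Tk}+\frac Tk\Big).$$

By (2), $h^k(t,x)=y^k_t(t,x)$, and (a) also bounds $\|y_S^k(t,x)-h(t,X_t)\|_p$. By (b) and Borel–Cantelli, almost surely along integers $k$,
$$\sup_{t\le k^\gamma,\ |x|\le k^n}|h^k-h|=O\big(k^{-(1-\gamma)/2+\epsilon}\big)\qquad(0\le\gamma<1,\ n\ge1).$$
The case $\gamma=0$ already implies both assertions of [AB, Theorem 3].

Define the positive constants
$$a=\frac1{24}\int|y|\,\zeta^{*4}(y)\,dy,\qquad\sigma^2=\frac1{12\pi}\int\frac{(1-\hat\zeta(\omega)^2)^2}{\omega^2}\,d\omega,$$
where $\hat\zeta(\omega)=\int e^{i\omega y}\zeta(y)dy$ and $\zeta^{*4}$ is the fourfold convolution.

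**Theorem 2.** Assume (H) or $\mu=\delta_0$. Fix $x$ and put $\mathcal E=h^k(t,x)-h(t,x)$. In (a)–(c), let $t,k\to\infty$.

**(a)** Whatever the relative speed of $t$ and $k$, $\;E\mathcal E=-(a+o(1))\,t/k$.

**(b)** If $t/k\to0$, then $E\mathcal E^2=(\sigma^2+o(1))\,t/k$.

**(c)** If $t/k\to\infty$, then $(k/t)\,\mathcal E\to-a$ in every $L^p$, $p<\infty$.

**(d)** For each $1\le p<\infty$, $\|\mathcal E\|_p\asymp\sqrt{t/k}+t/k$ for all sufficiently large $t$ and $k$. Along any times $t_k>0$, $\mathcal E\to0$ in probability if and only if $t_k/k\to0$.

The free energy of the Brownian polymer is
$$\mathsf f(\beta)=\lim_{T\to\infty}\frac1TE\log\mathsf E\exp\Big(\beta\int_0^T(\zeta*\xi)(s,X_s)\,ds-\tfrac12\beta^2\|\zeta\|_2^2T\Big),$$
where $\mathsf E$ averages over a Brownian motion $X$. The limit exists by superadditivity.

**Corollary 3.** As $\beta\to0$, $\ \mathsf f(\beta)=-\beta^4/24+a\beta^6+o(\beta^6)$.

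For lattice polymers, the order $\beta^4$ is due to Lacoin [La] and the leading constant to Nakashima [Na]. Expansions on a cylinder appear in [BGK]. I know of no earlier proof of the $\beta^6$ term for this model on the line.

We also correct one assertion of [AB]. Their Theorem 1 claims uniqueness for (1) in the following class: $y$ is continuous, $(y(t),z(t))$ is determined by $h_0$, $B|_{[0,t]}$ and the increments of $W$ on $[t,S]$, and $E\sup y^2+E\int z^2<\infty$.

**Proposition 4.** For $h_0=0$, equation (1) has a continuum of solutions in this class.

The uniqueness proof in [AB] applies Itô's formula to a truncated process that need not have the required measurability. The existence proof and (2) are unaffected, and $y_S^k$ always means the solution (2) here.

The new points are the optimal dependence on time, the exact constants, and pointwise moment bounds on the whole line that are uniform in the data. Unlike [GHS], we treat only spatial mollification, as in [AB], and we do not identify the limit law of the fluctuations of the error.

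### 1.3 Tools

Let $\mathcal Z(t)=u(t,0)/g_t(0)$ for $\mu=\delta_0$. We use two published facts.

* **(F1)** $E\mathcal Z(t)^{-p}<\infty$ for all $t,p>0$ [MF].
* **(F2)** $t^{-1}\log\mathcal Z(t)\to-1/24$ in probability [ACQ].

We also use hypercontractivity: $\|F\|_p\le(p-1)^{n/2}\|F\|_2$ on the $n$-th Wiener chaos, for $p\ge2$. Finally we use the Gaussian Poincaré inequality $\|F-EF\|_p\le C_p\big\|\,\|DF\|_{L^2}\big\|_p$ [Pi], where $D$ is the Malliavin derivative.

The method is Gaussian interpolation in the style of Kahane [Ka]. The key input is that the Fourier transforms of the polymer's one-time marginals decay like $1/|\omega|$, uniformly in the length of the polymer.

Constants $C$ never depend on $t$, $k$ or the multipliers introduced below. They depend on the initial datum only where (H) is used.

## 2. Partition functions

### 2.1 Definitions

A *multiplier* is the Fourier transform $v=\hat\nu$ of an even, compactly supported positive measure of mass at most $2$. It is *smooth* if $\nu$ has a smooth density, also written $\nu$. Examples of multipliers are the constants $\beta\in[0,2]$ and $m_k=\hat\zeta(\cdot/k)$. Since $\zeta$ is even,
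$$0\le1-m_k(\omega)\le C\min(1,\omega^2/k^2).\tag{3}$$

A *mixture of bridges* on an interval is a law under which the path, given its two endpoints, is a Brownian bridge. The *reference law* $\mathsf P$ is a mixture of bridges on $[0,t]$. We also allow it to be *marked*, that is, reweighted by a density proportional to $\phi(X_{s_*})$, with $s_*$ fixed and $1\le\phi\le3$. It may be random if it is independent of $\xi$; we then apply estimates conditionally on $\mathsf P$.

For smooth $v$, let $\varphi_X^v(s,y)=\nu(y-X_s)\in L^2([0,t]\times\mathbb R)$, and put
$$Z_v[F]=\mathsf E\big[F(X)\,e^{\xi(\varphi^v_X)-\frac12\|\varphi^v_X\|^2}\big],\qquad Z_v=Z_v[1],\qquad L_v=\log Z_v,$$
$$\langle F\rangle_v=Z_v[F]/Z_v,\qquad\rho_v(s,\omega)=\langle e^{i\omega X_s}\rangle_v.$$
For smooth $v=\hat\nu$, $w=\hat\nu'$ and two paths $X,X'$, write $R=\nu*\nu'$ and $Y=X-X'$. Then
$$(\varphi_X^v,\varphi_{X'}^w)=\int R(Y_s)\,ds=\frac1{2\pi}\iint v(\omega)w(\omega)e^{i\omega Y_s}\,d\omega\,ds.\tag{4}$$
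The product of the two exponential weights has mean $\exp\int R(Y_s)ds$. The $n$-th term of this exponential series is the contribution of the $n$-th chaos.

Suppose $X,X'$ are independent bridges on an interval $J$ of length $\ell$. Let $\Sigma_n=\{r_1<\dots<r_n\}\subset J^n$, and let $r_0,r_{n+1}$ be the ends of $J$. The Gaussian density $f(r,y)$ of $(Y_{r_1},\dots,Y_{r_n})$ is largest at its mean. Hence, whatever the endpoints,
$$f(r,y)\le\bar f(r):=\frac{\prod_{j=0}^ng_{2(r_{j+1}-r_j)}(0)}{g_{2\ell}(0)},\qquad\int_{\Sigma_n}\bar f=b_n\ell^{n/2},\quad b_n=\frac{\sqrt\pi\,2^{-n}}{\Gamma(\frac{n+1}2)}.\tag{5}$$
The last equality is Dirichlet's integral. Also,
$$\mathsf E[e^{i\omega Y_s}\mid Y_{r_j}=y_j,\ 0\le j\le n+1]=e^{i\omega\bar y(s)-\omega^2\vartheta(s)},\tag{6}$$
where $\bar y$ interpolates the $y_j$ linearly and $\vartheta(s)=(s-r_j)(r_{j+1}-s)/(r_{j+1}-r_j)$ on $[r_j,r_{j+1}]$. Since $\vartheta(s)\ge\frac12\min_j|s-r_j|$,
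$$\omega^2\int_Je^{-\omega^2\vartheta(s)}ds\le4(n+1).\tag{7}$$

**General multipliers.** Let $|F|\le1$. The $n$-th chaos kernel of $Z_v[F]$ is the density $\mathsf E[F;X_{r_j}\in dy_j,\,j\le n]/dy$, convolved with $\nu$ in each space variable. By (5), this density has squared $L^2$ norm at most $b_n\ell^{n/2}$. (A mark is absorbed into $F$, at the cost of a constant.) The chaos series therefore defines $Z_v[F]$ for every multiplier. By Plancherel's theorem, dominated convergence and hypercontractivity,
$$Z_{vm_N}[F]\to Z_v[F]\quad\text{in every }L^p\text{ as }N\to\infty.\tag{8}$$

Let $\mathsf P_{t,x}$ be the mixture of bridges with $X_t=x$ and $X_0$ distributed as
$$\alpha_t(dy)=g_t(x-y)\mu(dy)/(g_t*\mu)(x).$$
For this law, the chaos expansions of $u$ and $u^k$ read $u(t,x)=(g_t*\mu)(x)Z_1$ and $u^k(t,x)=(g_t*\mu)(x)Z_{m_k}$. Thus
$$h^k(t,x)-h(t,x)=L_1-L_{m_k}.\tag{9}$$

### 2.2 Short intervals

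**Lemma 5.** For a mixture of bridges on an interval of length $\ell\le1$,
$$\|Z_v-1\|_p\le C\ell^{1/4},\qquad\|Z_v^{-1}\|_p\le C,\qquad\|\log Z_v\|_p\le C\ell^{1/4}.$$

*Proof.* By (8) and Fatou's lemma we may take $v$ smooth. The $n$-th chaos has squared norm at most $4^nb_n\ell^{n/2}$, so hypercontractivity gives the first bound.

For the second, Jensen's inequality reduces us to a single bridge. By (4), the law of $Z_v$ does not depend on its endpoints. Brownian scaling reduces us to $\ell=1$, with the multiplier $\ell^{1/4}v(\cdot/\sqrt\ell)$, which we rename $v$.

Let $\xi'$ be an independent white noise. Then $\tilde\xi=\frac12(v\xi+\sqrt{4-v^2}\,\xi')$ is a white noise, where the functions act as spatial Fourier multipliers. The chaos expansion gives $Z_v(\xi)=E[Z_2(\tilde\xi)\mid\xi]$. By Jensen's inequality, scaling and (F1),
$$EZ_v^{-p}\le EZ_2^{-p}=E\mathcal Z(16)^{-p}<\infty.$$
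The third bound follows from $|\log Z|\le|Z-1|(1+Z^{-1})$. ∎

**Localisation.** Let $J\subset[0,t]$ have length at most $1$, with no marked time in its interior. Let $\mathcal G_J$ be generated by $\mathsf P$ and the noise outside $J$. For smooth $v$, let $Z_v^\circ$ be the partition function with the noise in $J$ switched off.

Under the corresponding Gibbs measure, the law $\Pi_v$ of $X|_J$ is a $\mathcal G_J$-measurable mixture of bridges. Let $U_v[\cdot]$ be the partition function on $J$ with reference law $\Pi_v$, and $U_v=U_v[1]$. Then
$$Z_v=Z_v^\circ U_v,\qquad\langle F\rangle_v=U_v[F]/U_v\quad\text{if $F$ depends only on }X|_J.\tag{10}$$
Lemma 5 applies to $U_v$ conditionally on $\mathcal G_J$. Removing a single interval, or removing intervals successively from the right end, gives
$$\|L_v-E[L_v\mid\mathcal G_J]\|_2\le C|J|^{1/4},\qquad\|L_v\|_p\le C(1+t).\tag{11}$$
By (8) and (11), for every multiplier we have $Z_v>0$ almost surely, and $L_{vm_N}\to L_v$ and $\rho_{vm_N}(s,\omega)\to\rho_v(s,\omega)$ in every $L^p$. In particular (11) holds for all multipliers.

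### 2.3 Fourier decay

**Lemma 6.** For every interval $J\subset[0,t]$ of length at most $1$,
$$\int_J\|\rho_v(s,\omega)\|_p^2\,ds\le\frac C{1+\omega^2}.$$

*Proof.* We may take $v$ smooth, and we split $J$ at the marked time if necessary. Since $|\rho_v|\le1$, assume $|\omega|\ge1$.

Condition on $\mathcal G_J$. By (5) and (6), the $n$-th chaos of $U_v[e^{i\omega X_s}]$ has squared norm
$$\int_{\Sigma_n}\Pi_v^{\otimes2}\Big[e^{i\omega Y_s}\prod_{j=1}^nR(Y_{r_j})\Big]dr\le4^n\int_{\Sigma_n}\bar f(r)e^{-\omega^2\vartheta(s)}dr.$$
This bound is deterministic. By (7), its integral over $s\in J$ is at most $4^{n+1}(n+1)b_n\omega^{-2}$. Hypercontractivity and Minkowski's inequality give
$$\Big(\int_J\|U_v[e^{i\omega X_s}]\|_{2p}^2ds\Big)^{1/2}\le\frac1{|\omega|}\sum_n(2p-1)^{n/2}\,2^{n+1}\sqrt{(n+1)b_n}\le\frac C{|\omega|}.$$
Now use (10), Hölder's inequality and $\|U_v^{-1}\|_{2p}\le C$. ∎

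For bounded $q$, define
$$Q(q;v,w)=\frac1{2\pi}\int_0^t\!\!\int q(\omega)\rho_v(s,\omega)\overline{\rho_w(s,\omega)}\,d\omega\,ds,\qquad|q|_*=\int\frac{|q(\omega)|}{1+\omega^2}d\omega.$$
The quantity $\mathrm{Ov}(v,w)=Q(1;v,w)$ is the overlap of the two polymers. Lemma 6, with Minkowski's and Hölder's inequalities, gives
$$\|Q(q;v,w)\|_p\le C(1+t)\,|q|_*.\tag{12}$$
Lemma 6 also controls the tails in $\omega$ uniformly. Hence $Q(q_N;vm_N,wm_N)\to Q(q;v,w)$ in $L^p$ whenever $q_N\to q$ boundedly and pointwise.

## 3. Proof of Theorem 1

**Lemma 7.** Let $v_\lambda$, $0\le\lambda\le1$, be multipliers that are linear combinations of two fixed multipliers with $C^1$ coefficients. Put
$$\Delta_\lambda=L_{v_\lambda}-L_{v_0},\qquad Q_\lambda=Q(\dot v_\lambda v_\lambda;v_\lambda,v_\lambda),\qquad Q'_\lambda=Q(\dot v_\lambda v_0;v_\lambda,v_0).$$
For every polynomial $\Phi$, in the integrated sense,
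$$\frac d{d\lambda}E\Phi(\Delta_\lambda)=E\big[\Phi''(\Delta_\lambda)(Q_\lambda-Q'_\lambda)-\Phi'(\Delta_\lambda)Q_\lambda\big].\tag{13}$$

*Proof.* First suppose the two fixed multipliers are smooth. Write $v=v_\lambda$ and define $\varphi^{\dot v}_X$ by linearity. Then
$$DL_v=\langle\varphi_X^v\rangle_v,\qquad\partial_\lambda L_v=\big\langle\xi(\varphi_X^{\dot v})-(\varphi_X^{\dot v},\varphi_X^v)\big\rangle_v.$$
Multiply the second identity by $G=\Phi'(\Delta_\lambda)$. For each fixed path, apply Gaussian integration by parts to $\xi(\varphi_X^{\dot v})$. The derivative of the exponential weight cancels the term $(\varphi_X^{\dot v},\varphi_X^v)$. The derivatives of $G$ and $Z_v^{-1}$ leave
$$E[G\,\partial_\lambda L_v]=E\big(\langle\varphi_X^{\dot v}\rangle_v,\ DG-G\,DL_v\big).$$
Since $DG=\Phi''(\Delta_\lambda)(DL_v-DL_{v_0})$, formula (4) gives (13).

In general, apply this to $v_\lambda m_N$, integrate in $\lambda$, and let $N\to\infty$. The bounds (11) and (12) justify the limit. ∎

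**Proposition 8.** For any reference law and multipliers $v,w$, put $\delta=(1+t)|v-w|_*$. Then
$$\|L_v-L_w\|_p\le C(\sqrt\delta+\delta).$$

*Proof.* Take $p$ even, $v_\lambda=w+\lambda(v-w)$ and $\Phi(x)=x^p$. By (11), $K=\sup_\lambda\|\Delta_\lambda\|_p$ is finite. By (12), (13) and Hölder's inequality,
$$K^p\le C\delta\,(K^{p-2}+K^{p-1}).$$
Thus $K^2\le C\delta(1+K)$, which gives the claim. ∎

**Proof of Theorem 1(a).** By (3), $|1-m_k|_*\le C/k$. Apply Proposition 8 to (9). ∎

**Proof of Theorem 1(b).** By (H) and Jensen's inequality, $E[(g_s*\mu)(y)^{\pm1}]\le Ce^{C(s+|y|)}$. Hence
$$\|\log(g_s*\mu)(y)\|_p\le C(1+s+|y|).\tag{14}$$
Write $L_v(t,x)$ for $L_v$ under $\mathsf P_{t,x}$, with $L_v(0,x)=0$. We claim that, for points of $[0,T]\times[-M,M]$ with $d=|t-t'|+|x-x'|\le1/4$,
$$\|L_v(t,x)-L_v(t',x')\|_p\le C(T+M)\,d^{1/8}.\tag{15}$$

We may take $v$ smooth and $t\le t'$. Put $\eta=\sqrt d$. If $t\le\eta$, then (15) follows from Lemma 5.

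Otherwise let $r=t-\eta$, and let $u_r$ be the solution at time $r$ of the stochastic heat equation with multiplier $v$. By (10), switching off the noise after time $r$ changes each term of (15) by $O(\eta^{1/4})$ in $L^p$. It turns $L_v(r+\tau,y)$ into
$$\log(g_\tau*u_r)(y)-\log(g_\tau*g_r*\mu)(y).$$
Let $\kappa$ be either $u_r$ or $g_r*\mu$, and put $\psi(\tau,y)=\log(g_\tau*\kappa)(y)$. By (11) and (14), $\|\psi(\tau,y)\|_p\le C(T+M)$ for $0<\tau\le2$ and $|y|\le M$.

Let $V$ be the mean of $(y-y')^2/\tau$ under the probability measure proportional to $g_\tau(y-y')\kappa(y')dy'$. Jensen's inequality, applied to $e^{(y-y')^2/4\tau}$, gives
$$V/4\le\log\sqrt2+\psi(2\tau,y)-\psi(\tau,y).$$
Direct differentiation gives $|\partial_y\psi|\le\sqrt{V/\tau}$ and $|\partial_\tau\psi|\le(1+V)/(2\tau)$. So for $\tau\in[\eta,2\eta]$ both derivatives have $L^p$ norm at most $C(T+M)/\eta$. Integrating along a segment of length at most $d$ proves (15).

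Now cover $[0,T]\times[-M,M]$ by $n\le CTM\theta^{-2}$ squares of side $\theta=(k(T+M))^{-8}$. For $p>16$, (15) and Kolmogorov's criterion bound the oscillation of $h^k-h$ on each square by $C/k$ in $L^p$. Applying part (a) at one corner of each square, we get
$$\big\|\sup|h^k-h|\big\|_p\le Cn^{1/p}\big(\sqrt{T/k}+T/k\big).$$
Since $n\le C(kTM)^{17}$, taking $p$ large proves (b). ∎

## 4. High-frequency asymptotics

Write $[q]=\frac1{2\pi}\int q(\omega)\omega^{-2}d\omega$. The next lemma is the source of the exact constants.

**Lemma 9.** Fix $A\ge1$ and let $\mathsf P$ be unmarked. Assume that:

* $v,w$ are multipliers whose measures are supported in $[-A/k,A/k]$;
* $|q(\omega)|\le A\min(1,\omega^2/k^2)$;
* $\|G\|_2\le A$, and $\|G-E[G\mid\mathcal G_J]\|_2\le A|J|^{1/4}$ for all intervals $J\subset[0,t]$ with $|J|\le1$.

Then, uniformly in these data as $t,k\to\infty$,
$$E[G\,Q(q;v,w)]=2[qvw]\,E[G\,\mathrm{Ov}(v,w)]+o(t/k).$$

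*Proof.* By smoothing and enlarging $A$, we may take $v,w$ smooth. Work along an arbitrary sequence of data with $t,k\to\infty$, and put
$$e(\omega)=\frac1tE\Big[G\Big(\omega^2\int_0^t\rho_v(s,\omega)\overline{\rho_w(s,\omega)}\,ds-2v(\omega)w(\omega)\mathrm{Ov}(v,w)\Big)\Big].$$
By Lemma 6, $|e|\le C$. The error in the lemma equals
$$\frac t{2\pi k}\int q(k\omega_0)\,e(k\omega_0)\,\omega_0^{-2}d\omega_0.$$
By dominated convergence, it suffices to prove $e(\omega)\to0$ when $\omega=k\omega_0$ with $\omega_0\ne0$ fixed.

*Step 1: rewriting the overlap.* Let $\langle\cdot\rangle$ be the product of the Gibbs measures for $v$ and $w$. Fourier inversion gives
$$\int_0^t\langle e^{i\omega Y_s}R(Y_s)\rangle ds=Q\big(\hat R(\omega-\cdot);v,w\big).$$
Here $\hat R=vw$, and $|\hat R(\omega-\omega')-\hat R(\omega)|\le C\min(1,|\omega'|/k)$ by the support condition. By (12), the right side equals $v(\omega)w(\omega)\mathrm{Ov}(v,w)+o(t)$ in $L^2$. It remains to show $E[G\Lambda_{[0,t]}]=o(t)$, where
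$$\Lambda_I=\Big\langle\int_Ie^{i\omega Y_s}\big(\omega^2-2R(Y_s)\big)ds\Big\rangle.$$

*Step 2: localisation.* Fix $0<\eta\le1/3$. Consider the intervals $I=[j\eta,(j+1)\eta]$ whose concentric triples $J$ lie in $[0,t]$. By Lemma 6 and the Fourier formula of Step 1, $\sum_I\|\Lambda_I\|_2\le Ct$, with $C$ independent of $\eta$. For the same reason, the uncovered ends of $[0,t]$ contribute $O(1)$.

Use (10) on $J$ and put $G_J=E[G\mid\mathcal G_J]$. By Lemma 5, applied conditionally, $\|G-G_JU_vU_w\|_2\le C\eta^{1/4}$. Therefore
$$|E[G\Lambda_{[0,t]}]|\le C+C\eta^{1/4}t+A\sum_I\big\|E[U_vU_w\Lambda_I\mid\mathcal G_J]\big\|_2.\tag{16}$$
The conditional expectation is the average, over endpoints distributed according to $\Pi_v\otimes\Pi_w$, of the bridge expectation
$$\Theta=\mathsf E\Big[e^{\int_JR(Y_r)dr}\int_Ie^{i\omega Y_s}\big(\omega^2-2R(Y_s)\big)ds\Big].$$

*Step 3: for fixed $\eta$, $\Theta\to0$ uniformly in the endpoints.* Expand the exponential. In the term containing $R(Y_s)$, count $s$ as one of the ordered times. This gives
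$$\Theta=\sum_{n\ge0}\int_{\Sigma_n}\int_{\mathbb R^n}f(r,y)\,d_n(r,y)\prod_{j=1}^nR(y_j)\,dy\,dr,$$
$$d_n(r,y)=\omega^2\int_Ie^{i\omega\bar y(s)-\omega^2\vartheta(s)}ds-2\sum_{j:\,r_j\in I}e^{i\omega y_j}.$$
By (7), $|d_n|\le6n+4$. Also $\int R\le4$, and $\sum_n4^n(6n+4)b_n<\infty$. By (5) and dominated convergence, it suffices to show the following. Every sequence of endpoints $(y_0,y_{n+1})$ has a subsequence along which
$$\sup_{|y_1|,\dots,|y_n|\le2A/k}f(r,y)\,|d_n(r,y)|\to0\quad\text{for all $n$ and a.e. }r.$$

For $n=0$ we have $|d_0|\le\eta\omega^2e^{-\eta\omega^2/2}\to0$. For $n\ge1$ there are two cases.

Suppose the endpoints are unbounded. The mean of $Y_s$ is affine in $s$, so along a subsequence its modulus tends to infinity for all but at most one $s$. The covariance does not change. Hence $\sup_yf(r,y)\to0$ for a.e. $r$, the supremum being over the range above.

Suppose the endpoints are bounded. Fix $r$ with no $r_j\in\partial I$. The slopes of $\bar y$ are then bounded. Outside fixed small neighbourhoods of the points $r_j\in I$, the integral in $d_n$ is exponentially small. Near such an $r_j$, substitute $s=r_j+s'/\omega^2$. The integrand becomes
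$$e^{i\omega y_j}\exp\big(iO(|s'|/|\omega|)-|s'|(1+o(1))\big),$$
and it is dominated by $e^{-|s'|/2}$. Its integral is $2e^{i\omega y_j}+o(1)$, uniformly in $y$. So $d_n\to0$ uniformly in $y$.

This proves Step 3. The sum in (16) has at most $t/\eta$ terms, so it is $o(t)$ for fixed $\eta$. Let $\eta\to0$. ∎

## 5. The free energy and its derivative

In Sections 5 and 6, $\mathsf P=\mathsf P_{t,x}$ and the hypotheses of Theorem 2 hold.

**Lemma 10.** For each constant $\beta\in(0,2]$, $L_\beta/t\to-\beta^4/24$ in $L^1$ as $t\to\infty$.

*Proof.* By (11), convergence in probability suffices. Let $L^y$ denote $L_\beta$ for the single bridge from $(0,y)$ to $(t,x)$. It has the law of $\log\mathcal Z(\beta^4t)$. By (F2) and (11), $L^y/t\to-\beta^4/24$ in $L^1$, uniformly in $y$. Jensen's inequality gives $L_\beta\ge\int L^y\alpha_t(dy)$, which proves the lower bound.

For the upper bound let $t\ge2$, and use a tilde when the noise in $[0,1]$ is switched off. By (10), this changes a log partition function by $O(1)$ in every $L^p$.

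Under the bridge from $y$, $X_1$ is Gaussian with variance $\theta=1-1/t\in[\frac12,1]$ and mean $\theta y+x/t$. Its density is at most a constant times the sum of the corresponding densities for $\lfloor y\rfloor$ and $\lfloor y\rfloor+1$. Therefore
$$\tilde L_\beta\le C+\log\int e^{|y|/t}\alpha_t(dy)+\sup_{n\in\mathbb Z}\big(\tilde L^n-|n|/t\big).$$
The second term vanishes if $\mu=\delta_0$. Under (H) it lies between $0$ and $t^{-1}\log\int e^{|y|}\alpha_t(dy)$, which has bounded expectation by (H) and (14).

For smooth $v$, $\|DL_v\|_{L^2}^2=Q(v^2;v,v)$. The Poincaré inequality, (12) and smoothing give $\|\tilde L^n-EL^0\|_8\le C\sqrt t$. Hence
$$P\Big(\sup_n\big(\tilde L^n-|n|/t\big)>EL^0+t^{3/4}\Big)\le\sum_n\frac{Ct^4}{(t^{3/4}+|n|/t)^8}\le Ct^{-1/4}.$$
This proves the upper bound. ∎

We next differentiate this limit in $\beta$. The argument is the classical one for limits of convex functions, with an approximate convexity in place of convexity.

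**Lemma 11.** As $t\to\infty$, $E\,\mathrm{Ov}(1,1)=t/6+o(t)$. If also $\beta\to1$ with $\beta<1$, at any speed, then
$$\frac{L_1-L_\beta}{t(1-\beta)}\to-\frac16\quad\text{in }L^1.$$

*Proof.* Put $F(\beta)=L_{\beta m_N}$. Divide $[0,t]$ into at most $t+1$ intervals of length at most $1$. Let $\mathsf z_j(\beta)$ be the bridge partition function on the $j$-th interval, viewed as a function of the bridge's endpoints. Then $e^{F(\beta)}=\mathsf E\prod_j\mathsf z_j(\beta)$. With primes denoting derivatives in $\beta$, and the mean and variance taken under the Gibbs measure,
$$F''=\operatorname{Var}\Big(\sum_j(\log\mathsf z_j)'\Big)+\sum_j\langle(\log\mathsf z_j)''\rangle\ge-K(\beta),\qquad K(\beta)=\sum_j\langle|(\log\mathsf z_j)''|\rangle.$$
By (10), the $j$-th term of $K$ is $U^{-1}\int|\mathsf z_j''-(\mathsf z_j')^2/\mathsf z_j|\,d\Pi$.

The chaos series of $\mathsf z_j$ is a power series in $\beta$. By (5) and hypercontractivity, $\mathsf z_j'$ and $\mathsf z_j''$ are bounded in every $L^p$, uniformly in the endpoints, in $N$ and in $\beta\le2$. Lemma 5 bounds $\mathsf z_j^{-1}$ and $U^{-1}$. Conditioning on the noise outside the interval and using Hölder's inequality gives $EK(\beta)\le C(1+t)$.

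Fix $0<\epsilon\le1/4$. Let $S_-$ and $S_+$ be the slopes of the chords of $F$ over $[1-2\epsilon,1-\epsilon]$ and $[1,1+\epsilon]$. Put $K^*=\int_{1-2\epsilon}^{1+\epsilon}K$. For $\beta'\in[1-\epsilon,1]$ we have $S_--K^*\le F'(\beta')\le S_++K^*$. Thus, for $t\ge1$,
$$E|F'(\beta')+t/6|\le E|S_-+t/6|+E|S_++t/6|+C\epsilon t.\tag{17}$$
By Lemma 10, the limit of the right side as $N\to\infty$ is at most $C\epsilon t+o(t)$.

Average (17) over $\beta'\in[\beta,1]$, and let $N\to\infty$, then $t\to\infty$, then $\epsilon\to0$. This gives the second claim. For the first, take $\beta'=1$. By Lemma 7 with $\Phi(x)=x$,
$$EF'(1)=-EQ(m_N^2;m_N,m_N)\to-E\,\mathrm{Ov}(1,1)\quad\text{as }N\to\infty.\qquad∎$$

## 6. Proofs of Theorem 2 and Corollary 3

Put $\delta=t/k$ and $w_\lambda=1-\lambda+\lambda m_k$. By (3), $|\dot w_\lambda|\le C\min(1,\omega^2/k^2)$. All errors below are uniform in $\lambda\in[0,1]$.

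**Parts (a) and (c).** We increase the noise strength while mollifying, so that the two effects cancel to first order. Define
$$c_\lambda=\tfrac12[1-w_\lambda^4],\qquad\beta_\lambda=1-c_1+c_\lambda,\qquad v_\lambda=\beta_\lambda w_\lambda.$$
Both $c_\lambda$ and $\dot c_\lambda=-2[\dot w_\lambda w_\lambda^3]$ are $O(1/k)$. So, for large $k$, the $v_\lambda$ are multipliers and $|\dot v_\lambda|_*\le C/k$.

The identity $\int(1-\cos\omega y)\omega^{-2}d\omega=\pi|y|$ gives
$$c_1=\frac1{4k}\int|y|\,\zeta^{*4}(y)\,dy=\frac{6a}k.$$
Thus $v_0$ is the constant $1-6a/k$, and $v_1=m_k$. With $\Delta_\lambda=L_{v_\lambda}-L_{v_0}$, formula (9) and Lemma 11 give
$$\mathcal E=(L_1-L_{v_0})-\Delta_1=-a\delta-\Delta_1+o(\delta)\quad\text{in }L^1.\tag{18}$$

In the notation of Lemma 7,
$$Q_\lambda=\beta_\lambda^2\,Q(\dot w_\lambda w_\lambda;v_\lambda,v_\lambda)+\beta_\lambda\dot c_\lambda\,Q(w_\lambda^2;v_\lambda,v_\lambda).$$
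Let $G$ be as in Lemma 9. Apply that lemma to the first term. In the second, use (12) and $|1-w_\lambda^2|_*\le C/k$. Since $\beta_\lambda=1+O(1/k)$,
$$E[GQ_\lambda]=\big(2[\dot w_\lambda w_\lambda^3]+\dot c_\lambda\big)E[G\,\mathrm{Ov}(v_\lambda,v_\lambda)]+o(\delta)=o(\delta).\tag{19}$$
Taking $G=1$ here and $\Phi(x)=x$ in (13) gives $E\Delta_1=o(\delta)$. With (18), this proves (a).

Now let $\delta\to\infty$. By Proposition 8 and (11), $G=\Delta_\lambda/\delta$ satisfies the hypotheses of Lemma 9. Take $\Phi(x)=x^2$ in (13). By (12) and (19),
$$E\Delta_1^2=O(\delta)+o(\delta^2)=o(\delta^2).$$
So (18) gives $\mathcal E/\delta\to-a$ in $L^1$. By Theorem 1(a), $\mathcal E/\delta$ is bounded in every $L^p$, and (c) follows.

**Part (b).** Let $\delta\to0$. We first show that mollification does not change the overlap to leading order.

Fix $s,\omega$, and let $\phi(y)$ be $2+\cos\omega y$ or $2+\sin\omega y$. Let $L_v^\phi$ be the log partition function for $\mathsf P$ marked by $\phi(X_s)$. Then
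$$\langle\phi(X_s)\rangle_v=\mathsf E[\phi(X_s)]\,e^{L_v^\phi-L_v}\in[1,3].$$
Apply Proposition 8 to both reference laws. This gives $\|\rho_{w_\lambda}(s,\omega)-\rho_1(s,\omega)\|_2\le C\sqrt\delta$, uniformly in $s$ and $\omega$. Combining this with Lemma 6, for $w'\in\{1,w_\lambda\}$,
$$E|\mathrm{Ov}(w_\lambda,w')-\mathrm{Ov}(1,1)|\le Ct\int\min\Big(\sqrt\delta,\frac1{1+\omega^2}\Big)d\omega=o(t).$$
By Lemma 11, both of these overlaps have mean $t/6+o(t)$.

Apply Lemma 7 to the path $w_\lambda$ with $\Phi(x)=x^2$. By Proposition 8 and (12), $E|\Delta_\lambda Q_\lambda|=O(\delta^{3/2})$. Lemma 9 with $G=1$ evaluates the remaining terms:
$$E\mathcal E^2=\frac t6\int_0^14\big[\dot w_\lambda(w_\lambda^3-w_\lambda)\big]d\lambda+o(\delta)=\frac t6\big[(1-m_k^2)^2\big]+o(\delta)=\sigma^2\delta+o(\delta).$$

**Part (d).** The upper bound is Theorem 1(a). It suffices to prove the lower bound for $p=1$. If it failed, there would be a sequence $t,k\to\infty$ along which $\|\mathcal E\|_1/(\sqrt\delta+\delta)\to0$ and $\delta$ converges in $[0,\infty]$.

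A nonzero limit contradicts (a). If the limit is zero, then (b), Theorem 1(a) and Hölder's inequality give $\|\mathcal E\|_1\ge\|\mathcal E\|_2^3/\|\mathcal E\|_4^2\ge c\sqrt\delta$, again a contradiction.

If $t_k/k\to0$, then $\mathcal E\to0$ by Theorem 1(a). Otherwise $\delta$ is bounded below along a subsequence. There $\mathcal E/\delta$ is bounded in $L^2$ and its mean tends to $-a\neq0$. So $\mathcal E$ does not tend to zero in probability. ∎

**Proof of Corollary 3.** Take $h_0=0$ and $k=\beta^{-2}$. By Brownian scaling and time reversal, $u^k(t,0)$ has the law of the partition function in the definition of $\mathsf f(\beta)$, with $T=k^2t$. By Lemma 10 and Theorem 2(a),
$$\mathsf f(\beta)=k^{-2}\lim_{t\to\infty}\frac{EL_1-E\mathcal E}t=k^{-2}\Big(-\frac1{24}+\frac ak+o(1/k)\Big).\qquad∎$$

## 7. Proof of Proposition 4

We add an atom to the initial measure, which the condition at $t=0$ does not detect. Non-uniqueness of square-integrable solutions is known for ordinary quadratic BSDEs; see [FMW].

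For $c\ge0$, let $u_c^k$ start from $dx+c\delta_0$, and put $y_c(t)=-\log u_c^k(t,X_t)$ for $t>0$. By Lemma 5, for $t\le1$,
$$\|y_c(t)+\log(1+cg_t(X_t))\|_p\le Ct^{1/4}.\tag{20}$$
Lemma 5 also shows that, for small $\epsilon>0$, the function $-\log u^k_c(\epsilon,\cdot)$ satisfies the moment hypothesis of [AB].

Apply their existence result and (2) on $[\epsilon,S]$. This gives a square-integrable $z_c$, with the required measurability, such that for $\epsilon\le t\le S$,
$$y_c(S)-y_c(t)=-\frac12\int_t^S\big(z_c^2-k\|\zeta\|_2^2\big)dr+\Xi_S-\Xi_t-\int_t^Sz_c\downarrow dW.\tag{21}$$
The processes $z_c$ obtained for different $\epsilon$ agree, because a continuous backward martingale of finite variation is constant. Taking expectations in (21),
$$E\int_\epsilon^Sz_c^2\,dr=2Ey_c(\epsilon)-2Ey_c(S)+k\|\zeta\|_2^2(S-\epsilon).$$
By (20), this is bounded as $\epsilon\to0$. So $E\int_0^Sz_c^2<\infty$, and (21) shows that $y_c$ extends continuously to $t=0$. Since $X_0\ne0$ almost surely, (20) gives $y_c(0)=0$. Hence $(y_c,z_c)$ solves (1) with $h_0=0$.

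It remains to check that $E\sup y_c^2<\infty$. We have $y_c\le y_0$, and $E\sup y_0^2<\infty$ by [AB]. For the other side, (21) gives
$$-y_c(t)=-y_c(S)+\tfrac k2\|\zeta\|_2^2(S-t)+\Xi_S-\Xi_t+\log\mathcal M_t,$$
where $\mathcal M_t=\exp\big(-\int_t^Sz_c\downarrow dW-\frac12\int_t^Sz_c^2\,dr\big)$. This is a positive backward local martingale with $\mathcal M_S=1$, so $P(\sup_t\log\mathcal M_t>b)\le e^{-b}$. Also $y_c(S)\in L^2$, and $\Xi$ is a multiple of a Brownian motion. Thus $E\sup y_c^2<\infty$.

Finally, $y_c(S)$ is strictly decreasing in $c$, so these solutions are distinct. ∎
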